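\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}
\title{Exact Cost Cutoffs in Organizations with Coarse Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent \citet{Weber} studies team formation when workers judge a teammate from another department by that department's average effort. For two equally large departments approaching the same cost distribution, he shows that a cost cutoff describes the optimal assignment of all but a vanishing fraction of workers. This paper determines when a cutoff describes every worker. Let costs lie in $[a,b]$ and let $t$ measure complementarity. Optimal matchings follow exact cutoffs in all organizations, whatever their department sizes and cost lists, if and only if $(1-t/b)^3\le(1-t/a)^2$. On any wider range, cutoffs can lose a fixed amount per task and finding an optimal matching is NP-hard. For departments approaching a common distribution on an arbitrary range, a necessary and sufficient condition is given for the exceptional workers to disappear altogether. It holds for every distribution with full support.
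\end{abstract}

\section{Introduction}

A manager who staffs projects from two departments would like a rule that she can apply person by person. Suppose each worker knows how hard her own colleagues work, but sees only an average for the other department. A diligent worker gains from an equally diligent colleague. A less diligent worker may do better with a stranger, whom she credits with average effort. This suggests drawing a line in each department, keeping those with low effort costs in internal (\emph{ingroup}) teams and sending the others to mixed (\emph{outgroup}) teams. Can the manager trust this rule?

\citet{Weber} introduces this problem and proves an approximate answer, his Proposition 8. If the departments have the same size and their cost distributions converge to the same absolutely continuous law, a common cutoff gives the optimal assignment of all but a vanishing fraction of workers. The result allows an unbounded number of exceptions, and it does not cover departments that differ. For finite organizations he leaves open whether the outgroup workers are those with the highest costs, even when their number is fixed.

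The first answer given here needs neither symmetry nor a large population. Let costs lie in $[a,b]$, let $t$ be the strength of complementarity, and define $\hat c>a$ by
\begin{equation}\label{eq:chat}
(1-t/\hat c)^3=(1-t/a)^2 .
\end{equation}
If $b\le\hat c$, every optimal matching in every organization follows an exact cutoff in each department (Proposition~\ref{p:finite}). The boundary is sharp. As soon as $b>\hat c$, every cutoff rule can lose a fixed amount per task (Proposition~\ref{p:fail}). The optimal assignment can then alternate arbitrarily often between the two kinds of team, and computing it is NP-hard (Proposition~\ref{p:hard}).

What survives on a wide cost range? For arbitrary limiting sizes and distributions, optimal matchings approach solutions of a partial transport problem (Proposition~\ref{p:limit}). When the departments approach a common distribution, Proposition~\ref{p:exact} gives a necessary and sufficient condition for there to be no exceptional workers in any sufficiently large organization. The condition compares the loss from giving a worker the wrong kind of team with the loss from bridging the gaps in the distribution between her and the cutoff. With full support there are no gaps, and Weber's ``all but a vanishing fraction'' becomes ``all.''

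\section{Framework}

\subsection{Organizations}

The model is that of \citet[Section 3]{Weber}. An organization consists of two nonempty groups $G_1,G_2$ of sizes $N_1,N_2$, with $N=N_1+N_2$ even. A matching $\phi$ divides the workers into two-person tasks. A worker's \emph{status} is ingroup or outgroup according to whether her teammate belongs to her group. At efforts $e,e'\in[0,\bar e]$ a task succeeds with probability $\kappa(e+e'+tee')$, where $0<t<1$. Worker $i$ earns one upon success and pays $\kappa c_ie^2/2$. Throughout, $c_i\in[a,b]$ with $t+1/\bar e<a<b$, so best replies are interior.

In the unique Outgroup Homogeneity Equilibrium, $e_i=(1+tm_i)/c_i$. Here $m_i$ is the teammate's effort if $i$ works ingroup, and the mean effort of the whole other group otherwise. A matching is \emph{optimal} if it maximizes the expected number of successes. Two of Weber's results will be used.
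\begin{itemize}
\item[(W1)] (His Proposition 5.) Given all statuses, a matching is optimal if and only if it pairs each group's ingroup workers consecutively in cost order and pairs the outgroup workers by cost rank.
\item[(W2)] (His Proposition 7.) In an optimal matching, no outgroup worker has a cost strictly between those of two ingroup teammates in her group.
\end{itemize}

Call $x_i=t/c_i$ the worker's \emph{productivity}. It lies in $[\alpha,\beta]=[t/b,t/a]\subset(0,1)$. Put $u_i=1+te_i$, and let $h_k$ be the mean of $u$ in $G_k$. Below, $\ell$ denotes the index other than $k$. A worker in $G_k$ has $u_i=1+x_iu_{\phi(i)}$ ingroup and $u_i=1+x_ih_\ell$ outgroup. Expected successes equal $(\kappa/t)(Y-N/2)$, where
\[
Y(\phi)=\sum_{\text{tasks }\{i,j\}}u_iu_j .
\]
Write $g(x)=1/(1-x)$. The best replies give $1\le u_i\le g(\max_jx_j)$. In an ingroup team with productivities $x,y$, the product and the sum of the two values of $u$ are
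\[
R(x,y)=\frac{(1+x)(1+y)}{(1-xy)^2},\qquad T(x,y)=\frac{2+x+y}{1-xy}.
\]
Both are symmetric power series with nonnegative coefficients. Moreover $\partial_{12}R\ge3$ and $\partial_{11}R>0$, and on the diagonal
\begin{equation}\label{eq:diag}
R=g^2,\qquad T=2g,\qquad \partial_1R=g^3,\qquad \partial_1T=g^2 .
\end{equation}

\subsection{Marginal values}

Suppose $\phi$ has $K$ outgroup tasks. Write their productivities as $(x,y)$, with $x$ from $G_1$, and let $A_1,A_2,Q$ be the sums of $x,y,xy$ over them. Let $E_k$ be $K$ plus the sum of $T$ over the ingroup tasks of $G_k$. Let $I$ be $K$ plus the sum of $R$ over all ingroup tasks. These six \emph{statistics} determine the outcome:
\begin{equation}\label{eq:means}
N_kh_k=E_k+A_kh_\ell,\qquad Y=I+A_1h_2+A_2h_1+Qh_1h_2 .
\end{equation}
Effort in $G_k$ also has an indirect value, because it raises $h_k$. This value is measured by the multipliers solving
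\begin{equation}\label{eq:mult}
N_k\lambda_k=A_\ell(1+\lambda_\ell)+Qh_\ell .
\end{equation}
Since $A_1,A_2,Q\le\beta\min_kN_k$, both linear systems are contractions of modulus at most $\beta$. The multipliers are therefore nonnegative and bounded by a constant depending only on $\beta$. Define the \emph{values} of an ingroup task in $G_k$ and of an outgroup task by
\begin{align*}
W_k(x,y)&=R(x,y)+\lambda_kT(x,y),\\
W_0(x,y)&=(1+xh_2)(1+yh_1)+\lambda_1(1+xh_2)+\lambda_2(1+yh_1).
\end{align*}

\begin{lemma}\label{l:marg}
Evaluate task values at the means and multipliers of $\phi$.
\begin{enumerate}
\item[(a)] With $\phi$ fixed, $\partial Y/\partial x_i$ equals the partial derivative of the value of $i$'s task with respect to her productivity.
\item[(b)] If $\psi$ changes at most $J$ tasks, then $Y(\psi)-Y(\phi)$ equals the change in the sum of task values, up to $O(J^2/\min_kN_k)$.
\item[(c)] With $\phi$ fixed, the partial derivatives of $Y$ of any given order are nonnegative on $[0,\beta]^N$ and sum to $O(N)$.
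\end{enumerate}
\end{lemma}

All proofs are in the Appendix.

\section{Cutoffs in Finite Organizations}

Call $\phi$ a \emph{cutoff matching} if, in each group, no ingroup worker has a strictly higher cost than an outgroup worker.

\begin{proposition}[Exact cutoffs without symmetry]\label{p:finite}
In any optimal matching, if both members of an ingroup team have costs at most $\hat c$, then no outgroup worker in their group has a strictly lower cost than either of them. In particular, if $b\le\hat c$, every optimal matching is a cutoff matching, for all group sizes and cost lists. The same holds when the number of outgroup tasks is prescribed.
\end{proposition}

To see where $\hat c$ comes from, ask where extra productivity is best used. Ingroup, it raises the worker's effort, then her teammate's, then her own again. Its direct marginal value is at least $g(\alpha)^3$. Outgroup, the teammate does not respond to her individually, and the direct marginal value is at most $g(\beta)^2$. The inequality $g(\beta)^2\le g(\alpha)^3$ is exactly $b\le\hat c$.

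On this range, (W1) leaves only $K$ to be chosen. The statistics for all $K$ are running sums over the sorted lists, so an optimum can be found with $O(N\log N)$ arithmetic operations. Bernoulli's inequality gives $\hat c-t\ge\frac32(a-t)$. A simple sufficient condition is therefore
\begin{equation}\label{eq:32}
b-t\le\tfrac32(a-t).
\end{equation}
It says that the efforts $1/(c-t)$ of equal-cost ingroup teams differ by a factor of at most $3/2$.

Can the range be enlarged? Say that \emph{cutoffs fail in the limit} along a growing sequence of organizations if the following holds. Any matchings that follow some cutoff in $G_1$, for all but a vanishing fraction of workers, eventually fall short of the optimum by an amount per task bounded away from zero.

\begin{proposition}[Sharpness]\label{p:fail}\leavevmode
\begin{enumerate}
\item[(i)] If $b>\hat c$, cutoffs fail in the limit along a sequence with a fixed ratio $N_1/N_2$ and absolutely continuous limiting cost distributions.
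\item[(ii)] If $b>\hat c$, there is an organization with $N_1=N_2$ in which no cutoff matching is optimal among matchings with one outgroup task.
\item[(iii)] If $b/a>3/2$ and $t$ is small enough, the conclusion of (i) holds with $N_1=N_2$.
\end{enumerate}
\end{proposition}

Part (ii) and Proposition~\ref{p:finite} settle Weber's question about a fixed number of outgroup workers. Part (iii) shows that the constant in \eqref{eq:32} is best possible even for equal groups. In these examples the other group is very productive, and the best workers to send there have intermediate costs. The next result shows that more elaborate exact rules face an obstacle as well.

\begin{proposition}[Beyond the boundary]\label{p:hard}
Suppose $b>\hat c$. For every $m$ there is an organization in which, under every optimal matching, status changes at least $m$ times along the cost ranking of $G_1$. If $t$ is rational, finding an optimal matching for given lists of rational costs in $[a,b]$ is NP-hard.
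\end{proposition}

The hardness concerns exact optimization, with costs written in binary. It does not exclude good approximations.

\section{Large Organizations}

\subsection{Arbitrary groups}

Let $N\to\infty$ along a sequence indexed by $n$. Suppose $N^{-1}\sum_{i\in G_k}\delta_{x_i}$ converges weakly to a measure $\mu_k$ of mass $\rho_k>0$. A \emph{plan} is a nonnegative measure $\pi$ on $[\alpha,\beta]^2$ with marginals $\pi_k\le\mu_k$. It describes the outgroup teams, the remaining workers being paired with equals. With $|\pi|$ its total mass, its statistics are $(A_1,A_2,Q)=\int(x,y,xy)\,d\pi$ and
\[
E_k=|\pi|+\int g\,d(\mu_k-\pi_k),\qquad I=|\pi|+\tfrac12\sum_k\int g^2\,d(\mu_k-\pi_k).
\]
Equations \eqref{eq:means} and \eqref{eq:mult}, with $\rho_k$ in place of $N_k$, define its means, its multipliers and its output $V(\pi)$. Given a matching, let $\pi^n$ put mass $1/N$ on the productivity pair of each outgroup task.

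\begin{proposition}\label{p:limit}
The optimal value of $Y/N$ converges to $\max_\pi V(\pi)$. Along optimal matchings, every limit point $\pi$ of $\pi^n$ maximizes $V$, and the means and multipliers converge to those of $\pi$ along the corresponding subsequence. With task values evaluated at $\pi$, this plan also maximizes
\[
\int\bigl[W_0(x,y)-\tfrac12W_1(x,x)-\tfrac12W_2(y,y)\bigr]\,d\pi'
\]
over all plans $\pi'$.
\end{proposition}

\subsection{When is the common cutoff exact?}

Now let both groups approach the same productivity distribution $F$ on $[\alpha,\beta]$. No density is required. Let $h^*$ be the unique solution of
\[
h^*=\int\max\{g(x),\,1+xh^*\}\,dF(x),
\]
and put $x^*=1-1/h^*$. The cost $t/x^*$ is Weber's cutoff $c^*$. Since $1+xh^*-g(x)=x(h^*-g(x))$, the ingroup branch is the larger one above $x^*$ and the outgroup branch is the larger one below. The maximum is strictly increasing in $x$ and equals $h^*$ at $x^*$. Unless $F$ is a point mass, it therefore has mass on both sides of $x^*$.

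\begin{definition}
The common cutoff is \emph{exact at $F$} if the following holds for every sequence with $N\to\infty$, $N_1/N_2\to1$ and both empirical distributions converging weakly to $F$, and for every choice of optimal matchings. There are thresholds $x_{1,n},x_{2,n}\to x^*$ such that, for all large $n$, every worker in $G_k$ with productivity above $x_{k,n}$ works ingroup and every worker with productivity below it works outgroup.
\end{definition}

Two losses decide the matter. For a measure $\nu\le F$ put
\[
\Lambda(\nu)=\frac{\int x(1+xh^*)\,d\nu}{1-\int x\,d\nu},\qquad \lambda^*=\Lambda(F|_{x<x^*}).
\]
Let $W^\In$ and $W^\Out$ be the two task values when both means are $h^*$ and both multipliers are $\lambda^*$. A worker has the \emph{wrong status} if she works ingroup below $x^*$ or outgroup above it. The loss from wrong status is
\begin{equation}\label{eq:D}
D(x)=\tfrac12\bigl|W^\In(x,x)-W^\Out(x,x)\bigr|
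=x\,|h^*-g(x)|\Bigl(\lambda^*+\frac{1+xh^*+g(x)}2\Bigr).
\end{equation}
The loss from mismatch in a team of kind $\tau\in\{\In,\Out\}$ is
\begin{equation}\label{eq:M}
M^\tau(x,y)=\tfrac12W^\tau(x,x)+\tfrac12W^\tau(y,y)-W^\tau(x,y)
=\tfrac12\iint_{[x,y]^2}\partial_{12}W^\tau ,
\end{equation}
where $[x,y]$ is the interval between $x$ and $y$. In particular $M^\Out(x,y)=(h^*)^2(x-y)^2/2$.

Remove $\supp F$ from the open interval between $x$ and $x^*$, and call the remaining components \emph{gaps}. Let
\[
B(x)=\sum_{\text{gaps }(z,z')}M^\tau(z,z'),\qquad
\tau=\begin{cases}\Out&\text{if }x<x^*,\\ \In&\text{if }x>x^*,\end{cases}
\]
with $B(x^*)=0$.

\begin{proposition}[Exact common cutoff]\label{p:exact}
Let $F$ be any distribution on $[\alpha,\beta]$ other than a point mass. The common cutoff is exact at $F$ if and only if
\begin{equation}\label{eq:cond}
x^*\in\supp F\qquad\text{and}\qquad D(x)>B(x)\ \text{ for every }x\in[\alpha,\beta]\setminus\{x^*\}.
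\end{equation}
If \eqref{eq:cond} fails, exactness fails along a sequence with $N_1=N_2$.
\end{proposition}

To read the condition, consider a worker with the wrong status. The designer can move her into a team of the right kind, displacing someone slightly closer to the cutoff, who displaces someone else in turn. Small steps cost almost nothing, because mismatch losses are quadratic. Only the gaps are costly. The chain ends at $x^*$, where status does not matter. It saves $D(x)$ and costs $B(x)$.

The condition can fail for a distribution with a density. Fix $F$ and let $\alpha$ tend to zero. Then $D(\alpha)$ tends to zero and $B(\alpha)$ does not. Two workers far less productive than everyone else may be best left together.

\begin{corollary}\label{c:full}
Suppose $\supp F=[\alpha,\beta]$. Then the common cutoff is exact at $F$. There is also $\delta>0$ such that every optimal matching is a cutoff matching whenever $N>1/\delta$, $|N_1/N_2-1|<\delta$, and both empirical distributions are within L\'evy distance $\delta$ of $F$.
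\end{corollary}

Indeed $B\equiv0$, and a failure of the second claim would produce a sequence contradicting the first. Exact cutoffs thus persist under fixed small asymmetries, however wide the cost range. The corollary also covers equally large groups drawn independently from a law whose support is a compact interval of admissible costs. Taking $[a,b]$ to be that interval shows that, almost surely, all sufficiently large samples have exact cutoffs.

\section{Related Literature}

The closest work is \citet{Weber}, to whom the model, the cutoff $c^*$ and the sorting results (W1) and (W2) are due. His equilibrium concept builds on \citet{Jehiel}. The upper bound in Step 1 of Appendix~\ref{a:exact} is a continuum version of his argument. That argument controls output per task, so it cannot detect the assignment of a single worker. The comparisons here concern total output and involve a bounded number of tasks.

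The multipliers are the usual adjoint variables of a linear system. They play a role similar to the centralities of \citet{BCZ} in network games. The linear problem in Proposition~\ref{p:limit} is a partial transport problem of the kind studied by \citet{CM} and \citet{Figalli}, here with an endogenous surplus. Chains of displacements underlie cyclical monotonicity in optimal transport \citep{GM}. The bound on improving cycles in Step 6 is an elementary case of the test sets of \citet{Graver}.

In a different model with peer effects, \citet{KW} find alternating intervals of segregation and mixing. \citet{Branzei} prove hardness results for stability in matching with freely specified additive externalities. In Proposition~\ref{p:hard} the externality passes through only two group means.

\section{Conclusion}

A cost cutoff is exactly optimal in every organization precisely when $b\le\hat c$. On any range, condition \eqref{eq:cond} identifies the distributions at which similar departments eventually have no exceptional workers. Two questions are not settled here. When $N_1=N_2$ and the number of outgroup tasks is free, the constant $3/2$ in \eqref{eq:32} is sharp, but the largest admissible $b$ at a given $t$ may exceed $\hat c$. The analysis also keeps Weber's assumption that the effort cap never binds.

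\appendix
\section{Proofs of the main results}

\subsection{Marginal values}

\noindent\textit{Proof of Lemma~\ref{l:marg}.} For arbitrary $h$ and $\lambda$ define
\[
\mathcal L(\psi;h,\lambda)=I+A_1h_2+A_2h_1+Qh_1h_2+\sum_k\lambda_k(E_k+A_kh_\ell-N_kh_k),
\]
using the statistics of $\psi$. This is the sum of task values minus $\sum_k\lambda_kN_kh_k$. By \eqref{eq:means} and \eqref{eq:mult},
\begin{equation}\label{eq:lag}
Y(\psi)=\mathcal L(\psi;h(\psi),\lambda)\ \text{ for every }\lambda,\qquad
\nabla_h\mathcal L(\phi;h(\phi),\lambda(\phi))=0 .
\end{equation}
Differentiating with $\lambda$ held fixed proves (a).

In (b) the statistics change by $O(J)$. By the contraction property, the means change by $\delta=O(J/\min_kN_k)$. At $(h,\lambda)=(h(\phi),\lambda(\phi))$,
\[
Y(\psi)-\mathcal L(\psi;h,\lambda)=\nabla_h\mathcal L(\psi;h,\lambda)\cdot\delta+Q\delta_1\delta_2 .
\]
The gradient is $O(J)$ and $Q\le\min_kN_k$, which proves (b).

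For (c), repeated substitution of best replies writes $Y$ as a power series in the productivities with nonnegative coefficients. When all productivities equal $s<1$, it equals $Ng(s)^2/2$. The derivatives of order $j$ therefore sum to at most $(N/2)(g^2)^{(j)}(\beta)$. $\blacksquare$

\subsection{Exchanging two workers}

\begin{lemma}\label{l:exch}
Let $i$ work ingroup and $j$ outgroup in the same group $G_k$, with $x_i<x_j$. Keeping the teams fixed, move the productivity in $i$'s position linearly from $x_i$ to $x_j$, and that in $j$'s position from $x_j$ to $x_i$. Suppose $i$ and her teammate both have productivity at least $\xi>0$. Suppose also that, along the path, $h_\ell$ and the value $u$ of $j$'s teammate never exceed $g(\xi)^{3/2}$. Then exchanging $i$ and $j$ strictly raises $Y$.
\end{lemma}

\noindent\textit{Proof.} Apply Lemma~\ref{l:marg}(a) at each point of the path. By \eqref{eq:diag} and monotonicity, the marginal value in the ingroup position strictly exceeds $g(\xi)^3+\lambda_kg(\xi)^2$ after the initial point. The marginal value in the outgroup position is
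\[
h_\ell(u_{\phi(j)}+\lambda_k)\le g(\xi)^3+\lambda_kg(\xi)^{3/2}.
\]
Hence $Y$ increases strictly along the path. Its endpoint is the exchanged matching. $\blacksquare$

\medskip
\noindent\textit{Proof of Proposition~\ref{p:finite}.} Put $\hat x=t/\hat c$, so that $g(\hat x)^{3/2}=g(\beta)$. Every $u$ is at most $g(\beta)$. Lemma~\ref{l:exch} with $\xi=\hat x$ therefore improves on any matching that violates the claim. The exchange preserves the number of outgroup tasks. $\blacksquare$

\subsection{Failure of cutoffs}

\noindent\textit{Proof of Proposition~\ref{p:fail}.} Suppose every worker in $G_2$ has productivity $\gamma$ and nobody in $G_1$ has more. Put
\[
\bar g=g(\gamma),\qquad Y_0=\tfrac12\sum_ig(x_i)^2,\qquad s(x)=\bar g(1+x\bar g)-\tfrac12g(x)^2-\tfrac12\bar g^2 .
\]
Since all $u_i\le\bar g$ and $\partial_{12}R\ge3$, every matching satisfies
\begin{equation}\label{eq:upper}
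Y\le Y_0+\sum_{i\in G_1\text{ outgroup}}s(x_i)-\tfrac32\sum_{\{i,j\}\text{ ingroup}}(x_i-x_j)^2 .
\end{equation}
The function $s$ is strictly concave, vanishes at $\gamma$, and is maximal where $g^3=\bar g^2$. For (i) and (ii) take $\gamma=\beta$. The maximizer is then $\hat x\in(\alpha,\beta)$, so $s(\hat x)>s_0:=\max\{s(\alpha),0\}$.

(i) Let $G_2$ have an even number $m$ of workers. Let $G_1$ have $rm$ workers: $2m$ at $\alpha$, $m$ at $\hat x$, and the rest at $\beta$. Pair $G_2$ with the workers at $\hat x$, and pair everyone else with an equal colleague. Then $h_1\ge(1-3/r)\bar g$ and $h_2=1+\beta h_1$, so
\[
Y=Y_0+m\,[s(\hat x)-O(1/r)].
\]
Fix $r$ so that the bracket exceeds $s_0$.

Now spread each of the four blocks evenly over an interval of length $\delta$ in $[\alpha,\beta]$, keeping the three blocks of $G_1$ disjoint. By Lemma~\ref{l:marg}(c), this changes the output of every matching by $O(\delta rm)$. At most $m$ workers of $G_1$ can work outgroup. A matching that follows a cutoff with $o(m)$ exceptions thus takes all but $o(m)$ of them from the lowest block. By \eqref{eq:upper}, its output is at most $Y_0+ms_0+O(\delta rm)+o(m)$. Fix $\delta$ small and let $m\to\infty$.

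(ii) Take $N_1=N_2$ odd and large. Let $G_1$ have two workers at $\alpha$, one at $\hat x$, and the rest at $\beta$. Sending the worker at $\hat x$ outgroup and pairing equals gives $Y_0+s(\hat x)-O(1/N)$. Sending anyone else gives at most $Y_0+s_0$.

(iii) Write $x_i=\beta z_i$ with $z_i\in[a/b,1]$, and let $\bar z_k$ be the mean of $z$ in $G_k$. As $\beta=t/a\to0$, the best replies and Lemma~\ref{l:marg}(c) give $Y=N/2+\beta\sum_iz_i+\beta^2q+O(\beta^3N)$, where
\[
q=\sum_{\text{ingroup}}3zz'+\sum_{\text{outgroup}}(zz'+z\bar z_2+z'\bar z_1).
\]
If $z=1$ throughout $G_2$, this becomes
\[
q=\tfrac32\sum_iz_i^2-\tfrac32\sum_{\text{ingroup}}(z-z')^2+\sum_{i\in G_1\text{ outgroup}}\Bigl[\bar z_1-\tfrac56-\tfrac32\bigl(z_i-\tfrac23\bigr)^2\Bigr].
\]
Choose $0<d<\min\{\frac23-\frac ab,\frac13\}$. Let $G_1$ approach a positive density on $[a/b,1]$ with mean $\frac56+\frac32d^2$. The limiting bracket is positive exactly on the band $|z-\frac23|<d$, and is negative on an interval below it.

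Send this band outgroup, adjusting by one worker for parity, and pair the others consecutively. The ingroup sum is then $O(1)$, so $q/N$ exceeds its value under any cutoff by a fixed amount in the limit. This advantage survives the remainder for every small $\beta$. Having fixed $\beta$, spread $G_2$ over a short interval as in (i). $\blacksquare$

\subsection{Hardness}

\noindent\textit{Proof of Proposition~\ref{p:hard}.} The problem \textsc{Partition} asks, for positive integers $d_1,\dots,d_m$, whether $\sum_r\sigma_rd_r=0$ for some signs $\sigma_r=\pm1$. It is NP-complete \citep{Karp}. Put $\bar d=\sum_rd_r$.

Choose a rational $\gamma<\beta$ so close to $\beta$ that the maximizer of $s$ in \eqref{eq:upper} lies in $(\alpha,\gamma)$. At that point $g^2=\bar g^{4/3}>\bar g$. Fix a small closed interval $\mathcal J\subset(\alpha,\gamma)$ around it, with rational endpoints, on which $s$ and $g^2-\bar g$ are positive. The large integer constants $C_1,C_2,C_3$ below are chosen in that order. All constants are independent of the instance.

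\emph{Step 1: a base organization.} Let $G_2$ have $m$ workers at $\gamma$. Let $G_1$ have $2C_1m^2$ workers at $\gamma$ and $3m$ \emph{candidates} at $\xi\in\mathcal J$. Call a matching \emph{regular} if every worker of $G_2$ is paired with a candidate and the other candidates are paired among themselves. At a regular matching,
\[
h_1=\bar g-O(m/N),\quad h_2=1+\gamma h_1,\quad \lambda_1=O(m/N),\quad Y=Y_0+ms(\xi)-O(m^2/N).
\]
Any other matching either sends fewer than $m$ candidates outgroup or pairs a candidate with an ingroup worker at $\gamma$. For large $C_1$, \eqref{eq:upper} shows that it falls short by at least a positive constant.

A candidate's marginal value outgroup exceeds her marginal value ingroup by
\[
\Delta(\xi)=h_2(h_2+\lambda_1)-g(\xi)^3-\lambda_1g(\xi)^2=\bar g^2-g(\xi)^3+O(m/N).
\]
This rational function changes sign on $\mathcal J$, and its derivative is $O(N)$ by Lemma~\ref{l:marg}(c). Put $L=C_2\bar d$ and $\varepsilon=(C_3N^2m^3L^3)^{-1}$. Bisection finds, in polynomial time, a rational $\xi\in\mathcal J$ with $|\Delta(\xi)|\le\varepsilon^2$. From now on $h$ and $\lambda$ refer to a regular matching in this base organization. Put
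\[
\chi_1=\partial_{11}W_1(\xi,\xi),\qquad\chi_2=\partial_{12}W_1(\xi,\xi),\qquad\chi=\chi_1+\chi_2 .
\]
These numbers lie between fixed positive constants.

\emph{Step 2: the perturbation.} Let $o_r=(2r-m-1)L$, so that $\sum_ro_r=0$. Divide the candidates into $m$ triples. Give triple $r$ the productivities $\xi+\varepsilon z$ with offsets $z\in\{o_r-d_r,\,o_r,\,o_r+d_r\}$. Give worker $r$ of $G_2$ the productivity $\gamma+\varepsilon\chi o_r/(h_1h_2)$.

For large $C_3$ all productivities lie in $[\alpha,\beta]$. Every output changes by $O(N\varepsilon mL)$, so optimal matchings remain regular. For rational $t$, the costs are rational and are computed in polynomial time.

Fix a regular matching. Let $p_r$ be the offset of the teammate of worker $r$, let $P=\sum_rp_r$, and let $(q,q')$ range over the offsets of the ingroup candidate teams. Then $\sum(q+q')=-P$. Differentiating \eqref{eq:means} in $\varepsilon$ at zero gives
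\[
\dot h_2=\gamma\dot h_1,\qquad\dot h_1=-\theta P,\qquad\theta=\frac{g(\xi)^2-h_2}{N_1-m\xi\gamma}.
\]
Expand \eqref{eq:lag} to second order, holding $\lambda$ fixed. The second derivative of $h$ drops out because $\nabla_h\mathcal L=0$. The terms that combine the perturbation of $G_2$ with $\dot h$ vanish because $\sum_ro_r=0$. The remaining terms containing $\dot h$ are
\[
P\bigl[(h_2+\lambda_1)\dot h_2+h_2\gamma\dot h_1\bigr]+m\xi\gamma\,\dot h_1\dot h_2=-\omega P^2,
\qquad\omega=\gamma\theta\,(2h_2+\lambda_1-m\xi\gamma\theta).
\]
Both $\theta$ and $\omega$ lie between positive constant multiples of $1/N$. The coefficient of $\varepsilon$ is $\Delta(\xi)P$, and the coefficient of $\varepsilon^2$ is
\[
\chi\sum_rp_ro_r+\sum\Bigl[\frac{\chi_1}2(q^2+q'^2)+\chi_2qq'\Bigr]-\omega P^2 .
\]
The sum of all squared offsets does not depend on the matching. Completing squares and using Lemma~\ref{l:marg}(c) for the remainder gives
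\begin{gather*}
Y=\text{constant}-\varepsilon^2\Omega+O(N\varepsilon^3m^3L^3),\\
\Omega=\frac\chi2\sum_r(p_r-o_r)^2+\frac{\chi_2}2\sum(q-q')^2+\omega P^2 .
\end{gather*}
The first-order term has been absorbed in the error. For large $C_3$ the error is smaller than $\varepsilon^2\omega/4$ in absolute value.

\emph{Step 3: the optimum.} If each $p_r$ comes from triple $r$ and the other two members of each triple work together, then $\Omega=O(\bar d^{\,2})$. Otherwise $\Omega$ is at least a positive constant times $(L-\bar d)^2$. For large $C_2$, every optimal matching is of the first kind. Status therefore changes within each of the $m$ triples.

By (W2), the middle member of a triple does not work outgroup. Thus $p_r=o_r+\sigma_rd_r$ for some signs $\sigma_r$. Every choice of signs is feasible, and it gives
\[
\Omega=\frac{\chi+\chi_2}2\sum_rd_r^2+\omega\Bigl(\sum_r\sigma_rd_r\Bigr)^2 .
\]
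The last square is an integer, so the error cannot reverse a strict comparison. Every optimal matching therefore minimizes $|\sum_r\sigma_rd_r|$, which decides \textsc{Partition}. $\blacksquare$

\subsection{The limit for arbitrary groups}

\noindent\textit{Proof of Proposition~\ref{p:limit}.} Consider matchings whose ingroup workers are paired consecutively, as optimal ones are by (W1). In each group the productivity differences within ingroup teams sum to at most $\beta-\alpha$. Replacing $R(x,y)$ by $[g(x)^2+g(y)^2]/2$ and $T(x,y)$ by $g(x)+g(y)$ thus changes the statistics by $O(1)$. If $\pi^n\to\pi$, then $\pi$ is a plan and the statistics divided by $N$ converge to those of $\pi$. The means and multipliers converge as well, and $Y/N\to V(\pi)$.

Conversely, every plan $\pi$ is such a limit. Partition $[\alpha,\beta]$ into intervals of length at most $\delta$ that are continuity sets of both $\mu_k$. For each two intervals $\mathcal J,\mathcal J'$, form $\lfloor(1-\delta)N\pi(\mathcal J\times\mathcal J')\rfloor$ outgroup teams from them. This is feasible for large $N$. The numbers left in the two groups have the same parity. Add one outgroup team if they are odd, pair the rest consecutively, and let $\delta\to0$ slowly.

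Weak compactness now gives the convergence claims. Finally, by \eqref{eq:lag}, the derivative of $V$ at $\pi$ in the direction $\pi'-\pi$ is the integral of $W_0(x,y)-\frac12W_1(x,x)-\frac12W_2(y,y)$ against $\pi'-\pi$. At a maximizer it is nonpositive. $\blacksquare$

\subsection{The exact common cutoff}\label{a:exact}

\noindent\textit{Proof of Proposition~\ref{p:exact}.} Steps 1 and 2 apply to any $F$. Steps 3 and 4 prove sufficiency, and Steps 5 and 6 prove necessity.

\medskip
\emph{Step 1: limits.} Here $\mu_1=\mu_2=F/2$. Put $U(x)=\max\{g(x),1+xh^*\}$. For any plan, the larger mean $H$ satisfies $H\le\int\max\{g(x),1+xH\}\,dF$. The right side is $\beta$-Lipschitz in $H$, so $H\le h^*$. Hence
\[
V(\pi)\le\tfrac12\sum_k\int g^2\,d(\mu_k-\pi_k)+\int(1+xh^*)(1+yh^*)\,d\pi\le\tfrac12\int U^2\,dF .
\]
The diagonal plan on $\{x<x^*\}$ attains this bound. Any maximizer must therefore lie on the diagonal, with $\pi_k$ carried by $\{x\le x^*\}$ and $\mu_k-\pi_k$ by $\{x\ge x^*\}$. Both its means equal $h^*$. By \eqref{eq:mult}, both its multipliers equal $\lambda=\Lambda(2\pi_1)$, and
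\begin{equation}\label{eq:range}
\Lambda(F|_{x<x^*})\le\lambda\le\Lambda(F|_{x\le x^*}).
\end{equation}

Take optimal matchings and pass to a subsequence along which $\pi^n$ converges. Define $W^\tau$, $D$, $M^\tau$ and $B$ using the limiting multiplier $\lambda$. Put $v(x)=\frac12\max_\tau W^\tau(x,x)$. The \emph{loss} of a task of kind $\tau$ is $v(x)+v(y)-W^\tau(x,y)$. It equals $M^\tau(x,y)$ plus the value of $D$ at each member with the wrong status. The loss is continuous and is at least $(x-y)^2/2$. By the description of the maximizers and by consecutive ingroup pairing, the total loss is $o(N)$.

The sum of $v$ over workers does not depend on the matching. Lemma~\ref{l:marg}(b) and convergence of the means and multipliers therefore give:
\begin{quote}
$(*)$ For fixed $J$ and $\delta>0$ and all large $n$, no rematch of at most $J$ tasks lowers the total loss by $\delta$ or more.
\end{quote}

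\emph{Step 2: for $x\ne x^*$, the difference $D(x)-B(x)$ is strictly increasing in $\lambda$.} Below $x^*$, $D$ is strictly increasing in $\lambda$ and $B$ does not depend on it. Above $x^*$, the slope of $D$ is $g(x)-1-xh^*$. Since $\partial_{12}T\ge0$, \eqref{eq:M} shows that the slope of $B$ is at most $g(x)+g(x^*)-T(x,x^*)$. The difference of slopes is thus at least
\[
T(x,x^*)-h^*-(1+xh^*).
\]
This is positive. In the ingroup team $(x,x^*)$, the second worker has $u=(1+x^*)/(1-xx^*)>h^*$, so the first has $u>1+xh^*$.

\medskip
\emph{Step 3: no wrong status away from $x^*$.} Assume \eqref{eq:cond}. By \eqref{eq:range} and Step 2, its inequalities hold at every limiting multiplier. Suppose that, along a subsequence, a worker with the wrong status has productivity tending to $x\ne x^*$. Pass to a further subsequence along which Step 1 applies, the two teammates' groups are fixed, and her teammate's productivity tends to some $y$.

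If $y$ is weakly on the same side of $x^*$ as $x$, the limiting loss of their task is at least $D(x)+D(y)$. Otherwise the task is of the kind $\tau$ used to define $B(y)$, and \eqref{eq:M} gives $M^\tau(x,y)\ge M^\tau(x^*,y)\ge B(y)$. In both cases the limiting loss strictly exceeds $B(x)+B(y)$.

There are finite monotone chains $x=z_0,z_1,\dots,z_J=x^*$, with $z_j\in\supp F$ for $j\ge1$, for which $\sum_jM^\tau(z_{j-1},z_j)$ is arbitrarily close to $B(x)$. Here $\tau$ is the kind used to define $B(x)$. Indeed, as the chain becomes dense in the relevant part of the support, the union of the squares $[z_{j-1},z_j]^2$ decreases to the union of the squares over the gaps, up to a null set. The claim follows from \eqref{eq:M}. Fix such chains for $x$ and $y$, with combined cost below the limiting loss of the task. If $y=x^*$, its chain is empty.

For each $z\in\supp F$ and $\delta>0$, each group has a positive fraction of its workers within $\delta$ of $z$. Only $o(N)$ tasks have loss at least $\delta$. We can therefore select any fixed number of distinct tasks with loss tending to zero, each containing a worker of a prescribed group whose productivity tends to a prescribed point of the support. Her teammate's productivity tends to the same point.

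Dissolve the original task and move each member along her chain. At step $j$ the free worker has productivity near $z_{j-1}$. Team her with a selected worker near $z_j$, taken from the other group if the chain lies below $x^*$ and from her own group if it lies above. The new task has limiting loss $M^\tau(z_{j-1},z_j)$. The selected worker's former teammate, also near $z_j$, becomes the free worker.

At the end, two free workers remain, both near $x^*$. Pair them. Their task has limiting loss zero whichever groups they belong to. This rematch involves a bounded number of tasks and contradicts $(*)$.

\medskip
\emph{Step 4: no inversion near $x^*$.} Fix a small $\eta>0$. By Step 3, for large $n$ all ingroup productivities are at least $x^*-\eta$ and all outgroup productivities are at most $x^*+\eta$. Along the path of Lemma~\ref{l:exch}, the means change by $O(1/N)$. Both means, and the value $u$ of the outgroup teammate, are therefore at most $h^*+O(\eta)$. Since $g(x^*)=h^*>1$, this is below $g(x^*-\eta)^{3/2}$ for small $\eta$.

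Lemma~\ref{l:exch} now shows that no ingroup worker is less productive than an outgroup worker in her group. In each group, choose the separating threshold closest to $x^*$. It is within $\eta$ of $x^*$, and $\eta$ can be arbitrarily small. This proves sufficiency.

\medskip
\emph{Step 5: reduction to a finite support.} Suppose first that $x^*\notin\supp F$. Approximate $F$ by identical lists in $\supp F$, each with an odd number of workers above $x^*$. Exactness would eventually require precisely these workers to be paired ingroup, which is impossible.

Suppose next that $x^*\in\supp F$ and $D(x)\le B(x)$ for some $x\ne x^*$. We construct finitely supported distributions $F'$, arbitrarily close to $F$, with the following property. Marking the objects associated with $F'$ by primes and writing $x'$ for its cutoff,
\begin{equation}\label{eq:strict}
D'(x)<B'(x)\quad\text{at every multiplier that \eqref{eq:range} allows for }F'.
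\end{equation}

The distribution $F_\varepsilon=(1-\varepsilon)F+\varepsilon\delta_{x^*}$ has the same support and the same $h^*$ as $F$. Since $F$ has mass below $x^*$, the multiplier $\lambda_\varepsilon=\Lambda((1-\varepsilon)F|_{x<x^*})$ is smaller than $\lambda^*$. By Step 2, $D(x)<B(x)$ at $\lambda_\varepsilon$.

Partition $[\alpha,\beta]$ into short intervals closed on the left, one of which starts at $x^*$. Move the $F_\varepsilon$-mass of each interval to the least point of $\supp F$ in it. Then move a small mass from $x^*$ to $\min\supp F$, and call the result $F'$. Mass has moved only downward, and some has moved strictly, so $h'<h^*$ and $x'<x^*$. Every multiplier allowed for $F'$ is therefore at most $\bar\lambda=\Lambda'(F'|_{z<x^*})$.

As the mesh and the small mass tend to zero, $h'\to h^*$, $x'\to x^*$ and $\bar\lambda\to\lambda_\varepsilon$. Since $\supp F'\subseteq\supp F$, \eqref{eq:M} shows that the lower limit of $B'(x)$ at $\bar\lambda$ is at least $B(x)$ at $\lambda_\varepsilon$. Also $D'(x)$ at $\bar\lambda$ tends to $D(x)$ at $\lambda_\varepsilon$. Thus $D'(x)<B'(x)$ at $\bar\lambda$ eventually, and Step 2 gives \eqref{eq:strict}.

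By \eqref{eq:D} and \eqref{eq:M}, $D'(z)\ge\alpha|z-x'|$ and $B'(z)=O((z-x')^2)$, uniformly in $F'$ and in the multiplier. Fix $\eta>0$, independent of $F'$, such that
\begin{equation}\label{eq:near}
B'(z)\le D'(z)\quad\text{whenever }|z-x'|\le2\eta .
\end{equation}
Take $F'$ close enough to $F$ that $|x'-x^*|<\eta$.

\medskip
\emph{Step 6: exceptional workers.} Give both groups the same list in $\supp F'$, with even multiplicities and with empirical distribution tending to $F'$. If $x<x'$, add two workers at $x$ to $G_1$ and two at $\beta$ to $G_2$. If $x>x'$, add one worker at $x$ to each group. In either case $N_1=N_2$. Apply Step 1 to $F'$, along a subsequence, and define status and losses accordingly.

For large $n$, an optimal matching minimizes the total loss exactly. Otherwise its symmetric difference with a loss-minimizing matching contains an improving cycle. Such a cycle replaces the teams $\{i_1,j_1\},\dots,\{i_J,j_J\}$ by $\{j_1,i_2\},\dots,\{j_J,i_1\}$. If two of the workers $i_r$ have the same group and productivity, the cycle splits into two shorter cycles with the same combined gain. A shortest improving cycle thus has length at most the number of worker types, which is fixed. Only finitely many gains are then possible, contradicting $(*)$.

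Pair the two added workers at $x$ with each other, and give everyone else an equal teammate and the right status. This yields total loss $2D'(x)$. Now consider any matching in which all workers with the wrong status lie within $2\eta$ of $x'$. We show that its loss is at least $2B'(x)$. Let $(z,z')$ be a gap of $F'$ between $x$ and $x'$. No worker has productivity inside it.
\begin{itemize}
\item If $x<x'$, then $G_1$ has two more workers at or below $z$ than $G_2$. At least two of those in $G_1$ either work ingroup or have an outgroup teammate at or above $z'$. Charge $M^\Out(z,z')$ to two such workers.
\item If $x>x'$, each group has an odd number of workers at or above $z'$. In each group, one of them either works outgroup or has an ingroup teammate at or below $z$. Charge $M^\In(z,z')$ to one such worker per group.
\end{itemize}
The charges sum to $2B'(x)$. A worker at $z_0$ with the wrong status is charged at most $B'(z_0)$, which is at most $D'(z_0)$ by \eqref{eq:near}. Any other charged worker is the only charged member of her task. She is charged only for gaps between herself and her teammate, so by \eqref{eq:M} her charges are at most the mismatch loss of that task. The total loss is therefore at least $2B'(x)$, which exceeds $2D'(x)$ by \eqref{eq:strict}.

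Hence, in arbitrarily large organizations approaching $F'$, an optimal matching gives the wrong status to a worker more than $2\eta$ from $x'$. She lies more than $\eta$ from $x^*$, on the same side. Letting $F'\to F$ and choosing one sufficiently large organization for each $F'$ produces a sequence with $N_1=N_2$ along which exactness fails. $\blacksquare$

\begin{thebibliography}{99}
\bibitem[Ballester et~al.(2006)]{BCZ} C.~Ballester, A.~Calv\'o-Armengol, and Y.~Zenou. Who's who in networks. Wanted: the key player. \emph{Econometrica}, 74:1403--1417, 2006.
\bibitem[Br\^anzei et~al.(2012)]{Branzei} S.~Br\^anzei, T.~P. Michalak, T.~Rahwan, K.~Larson, and N.~R. Jennings. Matching games with additive externalities. arXiv:1207.3682, 2012.
\bibitem[Caffarelli and McCann(2010)]{CM} L.~A. Caffarelli and R.~J. McCann. Free boundaries in optimal transport and Monge--Amp\`ere obstacle problems. \emph{Annals of Mathematics}, 171:673--730, 2010.
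\bibitem[Figalli(2010)]{Figalli} A.~Figalli. The optimal partial transport problem. \emph{Archive for Rational Mechanics and Analysis}, 195:533--560, 2010.
\bibitem[Gangbo and McCann(1996)]{GM} W.~Gangbo and R.~J. McCann. The geometry of optimal transportation. \emph{Acta Mathematica}, 177:113--161, 1996.
\bibitem[Graver(1975)]{Graver} J.~E. Graver. On the foundations of linear and integer linear programming I. \emph{Mathematical Programming}, 9:207--226, 1975.
\bibitem[Jehiel(2005)]{Jehiel} P.~Jehiel. Analogy-based expectation equilibrium. \emph{Journal of Economic Theory}, 123:81--104, 2005.
\bibitem[Karp(1972)]{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.
\bibitem[Kolotilin and Wolitzky(2026)]{KW} A.~Kolotilin and A.~Wolitzky. Competitive many-to-one matching: sorting vs.\ equality. arXiv:2605.30879, 2026.
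\bibitem[Weber(2026)]{Weber} G.~Weber. Coarse agents and intergroup phenomena. arXiv:2611.38204, 2026.
\end{thebibliography}

\end{document}
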